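\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\fhi}{\varphi}
\newcommand{\hu}{\underline{h}}
\newcommand{\eps}{\epsilon}
\newcommand{\io}{\int_\Omega}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\duav}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}
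\numberwithin{equation}{section}

\begin{document}

\title{A sharp criterion for the existence of attractors\\ in a tumor growth model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition on the coefficients of a
Cahn-Hilliard-reaction-diffusion model of tumor growth for the global attractor to exist.
Under this condition there is also an exponential attractor. The supercubic lower bound and
the exponential upper bound imposed on the potential $\psi$ by Miranville, Rocca and
Schimperna are replaced by $\liminf_{|r|\to\infty}\psi'(r)/r\ge0$. A counterexample shows
that $0$ is the best constant valid on all domains. If $\psi''$ diverges at infinity, as for
the quartic double well, the same criterion holds with chemotaxis and active transport of
arbitrary strength.
\end{abstract}

\noindent{\bf AMS (MOS) subject classification:}~~35B41; 35D30; 35K57; 35Q92; 37L30; 92C17

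\section{Introduction}

Phase field models describe a tumor by a function $\fhi$ that is close to $1$ in diseased
tissue and close to $-1$ in healthy tissue. Usually $\fhi$ obeys a Cahn-Hilliard equation whose
source depends on the concentration $\sigma$ of a nutrient. Since cells are born and die,
the mass is not conserved and the energy need not decrease. The first question about the long
time dynamics is therefore whether all trajectories end up in one bounded set.

We study this question for the system
\begin{align}
 &\fhi_t-\Delta(\mu-\chi\sigma)=(P\sigma-A)h(\fhi),\label{CH1}\\
 &\mu=-\Delta\fhi+\psi'(\fhi),\label{CH2}\\
 &\sigma_t-\Delta(\sigma-\eta\fhi)=-C\sigma h(\fhi)+B(\sigma_s-\sigma),\label{nutr}
\end{align}
in a bounded domain of $\RR^3$, with homogeneous Neumann conditions for $\fhi,\mu,\sigma$.
It is a version, with constant mobilities, of the model of Garcke, Lam, Sitka and
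Styles~\cite{GLSS}. The constants $P,A,C,B>0$ are the rates of proliferation, apoptosis,
consumption and supply, and $\sigma_s$ is the nutrient level in the blood vessels. The
constants $\chi,\eta\ge0$ measure chemotaxis and active transport. The function $h$ increases
from a value $-\hu\le0$ to the value $1$. The model potential is $\psi(r)=\frac14(r^2-1)^2$.

The closest earlier work is that of Miranville, Rocca and Schimperna~\cite{MRS}. For
$\chi=\eta=0$, they construct an absorbing set and the global attractor when
\begin{equation}\label{crit}
 \hu>0\qquad\text{and}\qquad PB\sigma_s<A(B-C\hu).
\end{equation}
They also need $B\sigma_s<B-C\hu$, and a potential that grows faster than cubically and at most
exponentially. By means of spatially homogeneous solutions they show that dissipativity fails
in part of the complement of \eqref{crit}. They leave undecided the range
\begin{equation}\label{gap}
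 \frac{B\sigma_s}{B+C}<\frac AP\le\frac{B\sigma_s}{B-C\hu},
\end{equation}
and they propose chemotaxis and active transport as a subject for later study.

Well-posedness in the presence of these two effects was studied by Garcke and Lam~\cite{GL}
for potentials of quadratic growth. The other long time results that we know of concern
different source terms. Attractors and convergence to equilibria are obtained in
\cite{CRW,FGR,GY,Y} for a model whose sources contain the chemical potential. There the mean of
$\fhi+\sigma$ is conserved and the energy is a Lyapunov functional, in the absence of external
controls. Chemotaxis and finite dimensionality are included in \cite{GY}. Schimperna and
Segatti~\cite{SS} treat a Keller-Segel coupling with no mass source, and Lam~\cite{Lam} treats
a single Cahn-Hilliard equation with a mass source and a logarithmic potential. We are not aware
of an improvement of the theorem of \cite{MRS} for \eqref{CH1}-\eqref{nutr}.

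We prove that \eqref{crit} is \emph{necessary and sufficient} for dissipativity, for the
existence of the global attractor, and for the existence of an exponential attractor, in each of
the following cases:
\begin{itemize}
\item $\eta=0$, $\chi$ is arbitrary, and $\liminf_{|r|\to\infty}\psi'(r)/r\ge0$;
\item $\chi$ and $\eta$ are arbitrary, and $\psi''(r)\to+\infty$ as $|r|\to\infty$.
\end{itemize}
As in \cite{MRS}, $\psi$ is nonnegative and convex up to a quadratic term, but its growth is
not bounded from above. The first case contains the setting of \cite{MRS}. It also contains the
linearly growing potential that \cite[Remark~2.5]{MRS} regards as unsuitable for dissipativity.
One might then hope that \eqref{crit} suffices with no condition at infinity at all. We
disprove this, and show that the constant $0$ in the first case cannot be lowered uniformly in
the domain. In the second case, for $B>C\hu$, we also describe the trajectories that escape
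when \eqref{crit} fails. This covers the range \eqref{gap} and the common choice $\hu=0$.

Three arguments account for these improvements. For uniqueness, we remove the mean of the
difference of two solutions by a weight supported where one of them is bounded. This makes the
growth of $\psi$ irrelevant. For $\eta=0$, we use an alternative: either one phase fills almost
all of the domain and the source has a restoring sign, or the size of that phase is controlled
by $\nabla\mu$. For $\eta>0$ the nutrient obeys no maximum principle, and we show instead that
solutions of large mass become spatially homogeneous at an exponential rate.

Section~\ref{sec:main} contains the assumptions and the statements. Section~\ref{sec:proofs}
contains the proofs, and ends with the homogeneous solutions that give the necessity
of~\eqref{crit}.

\section{Main results}\label{sec:main}

Throughout, $\Omega\subset\RR^3$ is open, bounded, connected and smooth. We write
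$H=L^2(\Omega)$, $V=H^1(\Omega)$ and $W=\{v\in H^2(\Omega):\partial_nv=0\}$, so that
$W\subset V\subset H\subset V'$. The scalar product and norm of $H$ are $(\cdot,\cdot)$ and
$\|\cdot\|$, and $\|\cdot\|_p$ is the norm of $L^p(\Omega)$. We set $r^\pm=\max\{\pm r,0\}$
and $v_\Omega=|\Omega|^{-1}\duav{v,1}$. Let $R:V\to V'$ be given by
$\duav{Rv,z}=(\nabla v,\nabla z)$, and let $\cN$ be its inverse on elements of zero mean.
For such elements we put $\|v\|_*=\|\nabla\cN v\|$. Then $\|v-v_\Omega\|_*+|v_\Omega|$ is an
equivalent norm on $V'$, and
\begin{equation}\label{interp}
 |\duav{v,z}|\le\|v\|_*\|\nabla z\|\qquad\text{if } v\in V',\ v_\Omega=0,\ z\in V.
\end{equation}

\begin{assumption}\label{ass:gen}
We have $P,A,B,C>0$, $\sigma_s\in(0,1)$ and $\chi,\eta\ge0$. The function $h$ is Lipschitz
continuous and nondecreasing, and for some $\hu\ge0$ and $r_0\ge1$,
\[
 h(-1)=0,\qquad h\equiv1\ \text{ on }[1,\infty),\qquad h\equiv-\hu\ \text{ on }(-\infty,-r_0].
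\]
The potential $\psi\in C^{1,1}_{\rm loc}(\RR)$ is nonnegative, and $\psi'(r)=\beta(r)-\lambda r$,
where $\lambda\ge0$, $\beta$ is nondecreasing and $\beta(0)=0$.
\end{assumption}

We set $\widehat\beta(r)=\int_0^r\beta$. The energy and the phase space are
\[
 \cE(\fhi)=\frac12\|\nabla\fhi\|^2+\io\psi(\fhi),\qquad
 \cX=\{U=(\fhi,\sigma)\in V\times H:\ \psi(\fhi)\in L^1(\Omega)\}.
\]
A subset of $\cX$ is called bounded if $\|U\|_\cX:=\|\fhi\|_V+\|\psi(\fhi)\|_1+\|\sigma\|$ is
bounded on it. We also use the Banach spaces
\[
 \cW=W\times W,\qquad \cY=(V\cap L^\infty(\Omega))^2,\qquad \cH=V'\times H .
\]
Each of the inclusions $\cW\subset\cY\subset\cX\subset\cH$ preserves boundedness.

\begin{definition}
A weak solution with initial datum $U_0\in\cX$ is a pair $U=(\fhi,\sigma)$ with $U(0)=U_0$,
together with a function $\mu$, such that for every $T>0$
\begin{gather*}
 \fhi\in H^1(0,T;V')\cap L^2(0,T;W),\qquad \beta(\fhi)\in L^2(0,T;H),\\
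 \mu\in L^2(0,T;V),\qquad \sigma\in H^1(0,T;V')\cap L^2(0,T;V),
\end{gather*}
and the following equations hold in $V'$ at almost every time:
\begin{align}
 &\fhi_t+R(\mu-\chi\sigma)=g:=(P\sigma-A)h(\fhi),\label{w1}\\
 &\mu=R\fhi+\psi'(\fhi),\label{w2}\\
 &\sigma_t+R(\sigma-\eta\fhi)=f:=B\sigma_s-(B+Ch(\fhi))\sigma.\label{w3}
\end{align}
\end{definition}

Since the growth of $\psi$ is unrestricted, well-posedness has to be proved anew.

\begin{theorem}\label{teo:wp}
Under Assumption~\ref{ass:gen}, every $U_0\in\cX$ gives rise to exactly one weak solution
$U(t)=S(t)U_0$. If $U,U_1,U_2$ start from a bounded subset of $\cX$ and $T>0$, then
\begin{gather}
 \sup_{[0,T]}\|U\|_\cX\le c,\label{finite}\\
 \sup_{[0,T]}\|U_1-U_2\|_\cH^2+\int_0^T\|U_1-U_2\|_{V\times V}^2
  \le c\,\|U_1(0)-U_2(0)\|_\cH^2,\label{lip}
\end{gather}
with $c$ depending on that subset and on $T$. Moreover, there is a nondecreasing function $Q$
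such that every weak solution satisfies
\begin{equation}\label{smooth}
 \sup_{[1,2]}\|U\|_\cW+\|U_t\|_{L^\infty(1,2;\cH)}\le Q(\|U_0\|_\cH).
\end{equation}
\end{theorem}

For the long time analysis we add a condition on $\psi$ at infinity.

\begin{assumption}\label{ass:inf}
At least one of the following holds:
\begin{align}
 &\eta=0\quad\text{and}\quad\liminf_{|r|\to\infty}\frac{\psi'(r)}r\ge0;\tag{H1}\label{H1}\\
 &\lim_{n\to\infty}\ \operatorname*{ess\,inf}_{|r|\ge n}\psi''(r)=+\infty.\tag{H2}\label{H2}
\end{align}
\end{assumption}

\begin{remark}
Convexity of $\widehat\beta$ gives $r\psi'(r)\ge\psi(r)-\psi(0)-\lambda r^2/2$. Hence the
inequality in \eqref{H1} holds whenever $\psi(r)/r^2\to\infty$, in particular under the
hypotheses of \cite[Theorems 2.10 and 2.11]{MRS}. It also holds if $\psi'$ is bounded, or if
$r\psi'(r)\ge0$ for large $|r|$. Every nonnegative polynomial of degree at least four
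satisfies \eqref{H2}.
\end{remark}

The next two theorems are our main results.

\begin{theorem}\label{teo:diss}
Let Assumptions~\ref{ass:gen} and~\ref{ass:inf} hold. If \eqref{crit} holds, there is $C_0>0$
such that
\begin{equation}\label{diss}
 \|S(t)U_0\|_\cW\le C_0\qquad\text{for all }U_0\in\cX,\ t\ge T_0,
\end{equation}
where $T_0$ depends only on a bound for $\|U_0\|_\cX$. If \eqref{crit} fails, then for every
$n$ there is a solution with $\sigma(0)\equiv\sigma_s$ and $\fhi_\Omega(t)\le-n$ for all $t\ge0$.
\end{theorem}

We say that a set is \emph{attracting} if, for every bounded $\cB\subset\cX$, the Hausdorff
semidistance in $\cY$ from $S(t)\cB$ to that set tends to $0$. This makes sense for $t\ge1$ by
\eqref{smooth}, and it implies attraction in the phase space of \cite{MRS}. The \emph{global
attractor} is a compact attracting set $\cA\subset\cY$ with $S(t)\cA=\cA$ for all $t\ge0$. An
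\emph{exponential attractor} is a compact set $\cM\subset\cY$ of finite fractal dimension, with
$S(t)\cM\subset\cM$, for which these semidistances are $O(e^{-\omega t})$ with a fixed $\omega>0$.

\begin{theorem}\label{teo:attr}
Under Assumptions~\ref{ass:gen} and~\ref{ass:inf}, the following are equivalent:
\begin{itemize}
\item[\rm(i)] $\hu>0$ and $PB\sigma_s<A(B-C\hu)$;
\item[\rm(ii)] $S(t)$ has the global attractor $\cA$;
\item[\rm(iii)] $S(t)$ has an exponential attractor.
\end{itemize}
In that case $\cA$ is bounded in $H^2(\Omega)\times H^2(\Omega)$ and has finite fractal
dimension in $\cY$.
\end{theorem}

Assumption~\ref{ass:inf} cannot be dropped, whatever the coefficients satisfying \eqref{crit}.

\begin{theorem}\label{teo:ex}
Let $\chi=\eta=0$, and let $h,P,A,B,C,\sigma_s$ satisfy Assumption~\ref{ass:gen} and
\eqref{crit}. There is $L>0$ with the following property. For every $\rho>0$ there is
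$\psi\in C^{1,1}_{\rm loc}(\RR)$ with
\[
 \psi(0)=\psi'(0)=0,\qquad |\psi''|\le\frac L{\rho^2},\qquad \psi(r)\ge\frac{r^2}{4\rho^2},
\]
for which the system in the ball of radius $\rho$ has stationary solutions $(\fhi_n,\sigma_n)$
with $0\le\sigma_n\le B\sigma_s/(B-C\hu)$ and $\|\fhi_n\|_1\to\infty$.
\end{theorem}

\begin{remark}
These potentials satisfy Assumption~\ref{ass:gen}, and also the general hypotheses on $\psi$ in
\cite[Assumption~2.1]{MRS}. Since $\psi'(r)/r\ge-L\rho^{-2}$, large values of $\rho$ show that
no negative constant independent of $\Omega$ can replace $0$ in \eqref{H1}. Small values of
$\rho$ show that the sufficient condition $\psi(r)/r^2\to\infty$ cannot be weakened to
$\psi(r)\ge Kr^2$ with $K$ independent of $\Omega$. We do not claim that \eqref{H2} is optimal
for $\eta>0$, and we do not treat singular potentials.
\end{remark}

Finally we look beyond \eqref{crit}. When $B>C\hu$, set
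\begin{equation}\label{pm}
 h_+=1,\quad h_-=-\hu,\qquad s_\pm=\frac{B\sigma_s}{B+Ch_\pm},\qquad v_\pm=(Ps_\pm-A)h_\pm .
\end{equation}
Thus $s_\pm$ is the equilibrium nutrient level, and $v_\pm$ the corresponding growth rate of
$\fhi$, when $\pm\fhi$ is large everywhere. Condition \eqref{crit} means that $B>C\hu$ and
$v_->0$. Since $s_+<s_-$, it implies $v_+<0$.

\begin{theorem}\label{teo:esc}
Let Assumption~\ref{ass:gen} and \eqref{H2} hold, and let $B>C\hu$. There are $C_1,\omega>0$
such that every weak solution has at least one of the following properties:
\begin{itemize}
\item[\rm(a)] $\|U(t)\|_\cW\le C_1$ for all large $t$;
\item[\rm(b)] for a sign such that $\pm v_\pm\ge0$, and for some $\ell\in\RR$,
\[
 \|\fhi(t)-v_\pm t-\ell\|_{V'}+\|\sigma(t)-s_\pm\|=O(e^{-\omega t})\quad\text{as }t\to\infty.
\]
\end{itemize}
All trajectories are bounded in $\cX$ if and only if $v_+\le0\le v_-$. For $\hu=0$ this
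condition reads $PB\sigma_s\le A(B+C)$.
\end{theorem}

In the range \eqref{gap}, therefore, there is no absorbing set, but
$\limsup_{t\to\infty}\fhi_\Omega(t)$ is bounded above independently of the initial data.

\section{Proofs}\label{sec:proofs}

For a weak solution we write
\[
 m=\fhi_\Omega,\qquad u=\fhi-m,\qquad b=B-C\hu,\qquad \delta=\frac1{1+\eta^2}.
\]
Note that $B+Ch\ge b$, $m'=g_\Omega$ and $\|g\|+\|f\|\le c(1+\|\sigma\|)$. The letters $c$ and
$\kappa$ denote positive constants that may change from line to line.

\subsection{Proof of Theorem~\ref{teo:wp}: Well-posedness}

{\bf A priori estimates.}
The following estimates apply to every weak solution. Testing \eqref{w1} by $\cN u$ and
\eqref{w3} by $\sigma$, we find
\begin{gather}
 \frac12\ddt\|u\|_*^2+\|\nabla u\|^2+(\psi'(\fhi)-\psi'(m),u)=\chi(\sigma,u)+(g,\cN u),\label{e:u}\\
 \frac12\ddt\|\sigma\|^2+\frac12\|\nabla\sigma\|^2+b\|\sigma\|^2
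   \le\frac{\eta^2}2\|\nabla u\|^2+c\|\sigma\|.\label{e:s}
\end{gather}
Consequently, with $c$ independent of $\psi$ and of the solution,
\begin{multline}\label{e:us}
 \frac12\ddt\big(\|u\|_*^2+\delta\|\sigma\|^2\big)+\frac12\|\nabla u\|^2
  +\frac\delta2\|\nabla\sigma\|^2+\delta b\|\sigma\|^2\\
  +(\psi'(\fhi)-\psi'(m),u)\le c(1+\|\sigma\|)\|u\|+c\|\sigma\|.
\end{multline}
The last term on the left equals $(\beta(\fhi),u)-\lambda\|u\|^2$, and
$(\beta(\fhi),u)=(\beta(\fhi)-\beta(m),u)\ge0$. We add $mm'\le c|m|(1+\|\sigma\|)$, use
$\|u\|^2\le\|u\|_*\|\nabla u\|$, and apply Gronwall's lemma. This gives
\begin{equation}\label{e:low}
 \sup_{[0,T]}\|U\|_\cH^2+\int_0^T\big(\|U\|_{V\times V}^2+(\beta(\fhi),u)\big)
  \le c_T\big(1+\|U_0\|_\cH^2\big).
\end{equation}
By convexity, $\io\widehat\beta(\fhi)\le|\Omega|\widehat\beta(m)+(\beta(\fhi),u)$. Hence
\begin{equation}\label{e:mean}
 \int_0^1\|U\|_\cX\le Q_0(\|U_0\|_\cH)
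\end{equation}
for a nondecreasing function $Q_0$.

In the rest of this subsection, constants may depend on $T$ and on a bound for $\|U_0\|_\cX$.
We estimate $\mu_\Omega$ by a classical device (see \cite{KNP,MZ0}). Since $m$ is bounded on
$[0,T]$, we have $|\beta(r)|\le\beta(r)(r-m)+c$ for all $r$, as one sees by treating separately
$|r|\ge1+\sup|m|$ and its complement. Testing \eqref{w2} by $u$ gives
\[
 \|\nabla u\|^2+(\beta(\fhi),u)=(\mu,u)+\lambda\|u\|^2
  \le\|u\|_*\|\nabla\mu\|+\|\nabla u\|^2+\frac{\lambda^2}4\|u\|_*^2 .
\]
Thus $\|\beta(\fhi)\|_1\le c(1+\|\nabla\mu\|)$. As $\mu_\Omega=\beta(\fhi)_\Omega-\lambda m$, we obtain
\begin{equation}\label{e:mu}
 \|\mu\|_V\le c(1+\|\nabla\mu\|).
\end{equation}

Next we recall a chain rule \cite[Lemma~4.1]{RS}. Let $J:H\to[0,\infty]$ be proper, convex and
lower semicontinuous, with $J(v)\ge\kappa\|v\|^2-c$. If $v\in H^1(0,T;V')\cap L^2(0,T;V)$,
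$\xi\in L^2(0,T;V)$ and $\xi\in\partial J(v)$ at almost every time, then $J(v)$ is absolutely
continuous on $[0,T]$ with derivative $\duav{v_t,\xi}$. The choice
$J=\cE+\frac{\lambda+1}2\|\cdot\|^2$ yields
\begin{equation}\label{e:en}
 \ddt\cE(\fhi)+\|\nabla\mu\|^2=\chi(\nabla\sigma,\nabla\mu)+(g,\mu).
\end{equation}
By \eqref{e:low} and \eqref{e:mu}, the right-hand side is at most
$\frac12\|\nabla\mu\|^2+c(1+\|\nabla\sigma\|^2)$. Integration gives \eqref{finite} and a bound for
$\mu$ in $L^2(0,T;V)$. Since $(R\fhi,\beta(\fhi))\ge0$, we also have
\begin{equation}\label{e:ell}
 \|R\fhi\|^2+\|\beta(\fhi)\|^2\le\|\mu+\lambda\fhi\|^2 .
\end{equation}
Reading the time derivatives from the equations, we conclude that
\begin{equation}\label{e:all}
 \int_0^T\big(\|\fhi\|_W^2+\|\beta(\fhi)\|^2+\|\mu\|_V^2+\|\sigma\|_V^2
  +\|\fhi_t\|_{V'}^2+\|\sigma_t\|_{V'}^2\big)\le c.
\end{equation}

\medskip\noindent{\bf Existence.}
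Let $\beta_n(r)=\beta(\max\{-n,\min\{r,n\}\})$ and
$\psi_n(r)=\psi(0)+\int_0^r\beta_n-\lambda r^2/2$. For fixed $n$, the function $\beta_n$ is bounded
and Lipschitz continuous, and the Faedo-Galerkin scheme built on the eigenfunctions of $R$
gives a weak solution $(\fhi_n,\mu_n,\sigma_n)$ with potential $\psi_n$. Indeed, \eqref{e:us} and
\eqref{e:en} hold for the discrete solutions, and boundedness of $\beta_n$ gives the bounds on
$\mu_\Omega$ and $R\fhi$ directly.

We have $|\beta_n|\le|\beta|$ and $-\lambda r^2/2\le\psi_n(r)\le\psi(r)$. Hence \eqref{e:low} and
\eqref{e:mu} are uniform in $n$. The approximate energy is at most $\cE(\fhi_0)$ initially, and by
\eqref{interp} and \eqref{e:low} it is at least $\frac14\|\nabla\fhi_n\|^2-c$ on $[0,T]$. So
\eqref{e:all} is uniform in $n$ as well. By the Aubin-Lions lemma, along a subsequence $\fhi_n$ and
$\sigma_n$ converge in $L^2(0,T;H)$ and almost everywhere, for every $T$. Then
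$\beta_n(\fhi_n)\to\beta(\fhi)$ almost everywhere, hence weakly in $L^2(0,T;H)$. The reaction terms
converge in $L^2(0,T;H)$, and the limit is a weak solution.

\medskip\noindent{\bf Uniqueness.}
Take two weak solutions and denote differences by a bar: $\bar\fhi=\fhi_1-\fhi_2$,
$\bar m=m_1-m_2$, and so on. By \eqref{finite} there is $M$ such that
$|\{|\fhi_1(t)|\le M\}|\ge|\Omega|/2$ for all $t\in[0,T]$. Fix a smooth $\theta:\RR\to[0,1]$ that
equals $1$ on $[-M,M]$ and vanishes outside $[-M-1,M+1]$. Set
\[
 w=\frac{\theta(\fhi_1)}{\theta(\fhi_1)_\Omega},\qquad z=\bar\fhi-\bar m\,w,\qquad
 d^2=\|z\|_*^2+\bar m^2+\delta\|\bar\sigma\|^2 .
\]
Then $0\le w\le2$, $w_\Omega=1$, $\|w\|_V\le c$ and $z_\Omega=0$. In particular $d$ is equivalent to
$\|U_1-U_2\|_\cH$, uniformly on $[0,T]$.

For $v\in V$ we have
\[
 \|\theta'(\fhi_1)v\|_V\le c\|v\|_V+c\|\nabla\fhi_1\|_3\|v\|_6\le c(1+\|\fhi_1\|_W)\|v\|_V.
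\]
Mollifying $\fhi_1$ in time, we deduce that $\theta(\fhi_1)\in W^{1,1}(0,T;V')$ with
$\duav{\theta(\fhi_1)_t,v}=\duav{\fhi_{1,t},\theta'(\fhi_1)v}$. Since $\theta(\fhi_1)_\Omega\ge1/2$, also
$w\in W^{1,1}(0,T;V')$, and \eqref{e:all} gives
\begin{equation}\label{u:w}
 \int_0^T\|w_t\|_{V'}\le c\int_0^T\|\fhi_{1,t}\|_{V'}(1+\|\fhi_1\|_W)\le c.
\end{equation}

The purpose of the weight is the pointwise inequality
\begin{equation}\label{u:key}
 (\beta(\fhi_1)-\beta(\fhi_2))\,z\ge-c\,\bar m^2 .
\end{equation}
To prove it, consider a point where the left-hand side is negative. There $\bar\fhi$ and $z$ have
opposite signs, so $0<|\bar\fhi|+|z|=|\bar m|w\le2|\bar m|$. In particular $w\ne0$, whence
$|\fhi_1|\le M+1$ and $|\fhi_2|\le M+1+2|\bar m|\le c$. Now \eqref{u:key} follows from the local
Lipschitz continuity of $\beta$.

We test $z_t+R(\bar\mu-\chi\bar\sigma)=\bar g-\bar m'w-\bar mw_t$ by $\cN z$ and obtain
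\begin{multline}\label{u:z}
 \frac12\ddt\|z\|_*^2+\|\nabla\bar\fhi\|^2+(\beta(\fhi_1)-\beta(\fhi_2),z)\\
 =\bar m(\nabla\bar\fhi,\nabla w)+(\lambda\bar\fhi+\chi\bar\sigma,z)
  +(\bar g-\bar m'w,\cN z)-\bar m\duav{w_t,\cN z}.
\end{multline}
By \eqref{interp}, the first two terms on the right are at most
$c\,d\,(\|\nabla\bar\fhi\|+\|\nabla\bar\sigma\|)$. The last one is at most $c\|w_t\|_{V'}d^2$. As $h$
is bounded and Lipschitz continuous,
\[
 \|\bar g\|+\|\bar f\|+|\bar m'|\le c\|\bar\sigma\|+c(1+\|\sigma_2\|_3)\|\bar\fhi\|_6
  \le c(1+\|\sigma_2\|_V)(d+\|\nabla\bar\fhi\|).
\]
The nutrient equation gives
\[
 \frac\delta2\ddt\|\bar\sigma\|^2+\frac\delta2\|\nabla\bar\sigma\|^2
  \le\frac12\|\nabla\bar\fhi\|^2+d\,\|\bar f\|.
\]
We add this inequality and $\bar m\bar m'\le d|\bar m'|$ to \eqref{u:z}. By \eqref{u:key} and Young's
inequality,
\[
 \ddt d^2+\kappa\big(\|\nabla\bar\fhi\|^2+\|\nabla\bar\sigma\|^2\big)
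  \le c\big(1+\|\sigma_2\|_V^2+\|w_t\|_{V'}\big)d^2 .
\]
Gronwall's lemma, \eqref{e:all} and \eqref{u:w} give \eqref{lip}, and hence uniqueness.

\medskip\noindent{\bf Smoothing.}
Take $T=3$. The right-hand side of $\sigma_t+R\sigma=\eta R\fhi+f$ is bounded in $L^2(0,3;H)$.
By linear parabolic regularity, $\sigma$ is bounded in
$H^1(\frac14,3;H)\cap L^\infty(\frac14,3;V)$. So $U_t$ is bounded in $L^2(\frac14,3;\cH)$. For
$\frac14<s<\frac12\le t\le2$ and $0<k<1$, estimate \eqref{lip} gives
\[
 \|U(t+k)-U(t)\|_\cH\le c\|U(s+k)-U(s)\|_\cH .
\]
After integration in $s$, the right-hand side is at most $ck$. Thus $U_t$ is bounded in
$L^\infty(\frac12,2;\cH)$.

At almost every time in $[\frac12,2]$ we can now bound, in this order, $\|\nabla\mu\|$ by
\eqref{w1}, $\|\mu\|_V$ by \eqref{e:mu}, $\|\fhi\|_W$ by \eqref{e:ell}, and $\|\sigma\|_W$ by
\eqref{w3}. The bound on $\|U\|_\cW$ extends to all these times because $U$ is continuous in $\cH$.
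So far the constants depend on $\|U_0\|_\cX$. By \eqref{e:mean}, there is $t_0\in(0,\frac12)$ with
$\|U(t_0)\|_\cX\le2Q_0(\|U_0\|_\cH)$. Restarting from $t_0$ proves \eqref{smooth}.\qed

\subsection{Proof of Theorem~\ref{teo:diss}: Dissipativity}

Here we prove \eqref{diss}. The statement on the failure of \eqref{crit} is proved in
Subsection~\ref{sub:hom}. By \eqref{smooth}, it suffices to find an absorbing set that is bounded
in $\cH$. In this subsection, constants are independent of time and of the initial data, while
$T_1$ may depend on a bound for $\|U_0\|_\cX$.

\medskip\noindent{\bf The case \eqref{H1}.}
We begin with an estimate for \eqref{w2} at a fixed time. Put
\[
 Z_\pm=\|\fhi^\pm\|_1+|\Omega|(\mu_\Omega)^\pm,\qquad
 Z=Z_++Z_-=\|\fhi\|_1+|\Omega|\,|\mu_\Omega| .
\]

\begin{lemma}\label{lem:ell}
Assume \eqref{H1} and let $\gamma\in(0,1)$. There are $c_1,\eps_1>0$, depending only on $\Omega$ and
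$\gamma$, and for each $\eps\in(0,\eps_1]$ a constant $c_\eps$, with the following property. Let
$\fhi\in W$ and $\mu\in V$ satisfy \eqref{w2}. Then, for either sign,
\[
 |\{\pm\fhi<r_0\}|\ge\gamma|\Omega|\quad\Longrightarrow\quad
 Z_\pm\le c_1\big(\|\nabla\mu\|+\eps\|\fhi\|_1\big)+c_\eps .
\]
\end{lemma}

\begin{proof}
The change $(\fhi,\mu,\psi(r))\mapsto(-\fhi,-\mu,\psi(-r))$ reduces the claim to the upper sign.
Below, $c$ depends only on $\Omega$ and $\gamma$. By \eqref{H1},
\begin{equation}\label{sgn}
 \psi'(r)\sign r\ge-\eps|r|-c_\eps\qquad\text{for all }r\in\RR.
\end{equation}
Let $\vartheta$ be smooth and nonincreasing, with $\vartheta=1$ on $(-\infty,r_0]$ and
$\vartheta=0$ on $[r_0+1,\infty)$. Then
\[
 (\mu,\vartheta(\fhi))=\io\vartheta'(\fhi)|\nabla\fhi|^2+\io\psi'(\fhi)\vartheta(\fhi)
  \le\eps\|\fhi\|_1+c_\eps .
\]
The left-hand side is at least $\mu_\Omega\io\vartheta(\fhi)-c\|\nabla\mu\|$, and
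$\io\vartheta(\fhi)\ge\gamma|\Omega|$. Therefore
\begin{equation}\label{muplus}
 (\mu_\Omega)^+\le c\big(\|\nabla\mu\|+\eps\|\fhi\|_1\big)+c_\eps .
\end{equation}
The function $\zeta=(\fhi-r_0)^+$ vanishes on a set of measure at least $\gamma|\Omega|$. Hence
$\gamma|\Omega|\zeta_\Omega^2\le\|\zeta-\zeta_\Omega\|^2$, and so $\|\zeta\|\le c\|\nabla\zeta\|$.
Testing \eqref{w2} by $\zeta$ and using \eqref{sgn}, we get
\[
 \|\nabla\zeta\|^2=(\mu-\psi'(\fhi),\zeta)
 \le\big(c\|\nabla\mu\|+c(\mu_\Omega)^++c_\eps\big)\|\zeta\|+\eps\|\zeta\|^2 .
\]
For $\eps\le\eps_1(\Omega,\gamma)$ the last term is absorbed, and
$\|\zeta\|\le c\|\nabla\mu\|+c(\mu_\Omega)^++c_\eps$. Since $\fhi^+\le\zeta+r_0$, the claim follows
from \eqref{muplus}.
\end{proof}

Now assume \eqref{crit} and \eqref{H1}. Then $b>0$ and $a_0:=\frac12(A-Ps_-)>0$. As in \cite{MRS},
we compare $\sigma$ with solutions of linear ODEs. Let $k_0=\|\sigma(1)\|_\infty$, which is
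controlled by \eqref{smooth}. Since $\sigma_t+R\sigma+(B+Ch(\fhi))\sigma=B\sigma_s$ and $B+Ch\ge b$,
the comparison principle gives
\[
 -k_0e^{-b(t-1)}\le\sigma(t)\le s_-+k_0e^{-b(t-1)}\qquad\text{for }t\ge1.
\]
Hence, from some time $T_1\ge1$ on,
\begin{equation}\label{arange}
 a_0\le A-P\sigma\le2A .
\end{equation}
Define
\begin{equation}\label{gamma}
 G=2A\max\{1,\hu\},\qquad\kappa_0=\frac{a_0}2\min\{1,\hu\},\qquad
 \gamma=\frac{\kappa_0}{G+2\kappa_0}.
\end{equation}
Under \eqref{arange} we have $|g|\le G$ everywhere, and $\pm g\le-2\kappa_0$ where $\pm\fhi\ge r_0$.
Consequently
\begin{equation}\label{drift}
 |\{\pm\fhi<r_0\}|\le\gamma|\Omega|\quad\Longrightarrow\quad
 \pm g_\Omega\le-2\kappa_0(1-\gamma)+G\gamma=-\kappa_0 .
\end{equation}

Let $t\ge T_1$, and consider
\[
 \cL=\cE(\fhi)+\frac{|\Omega|}2m^2+\chi^2\|\sigma\|^2 .
\]
In \eqref{e:en} we write $(g,\mu)=(g,\mu-\mu_\Omega)+|\Omega|m'\mu_\Omega$. By \eqref{e:s} and
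\eqref{arange}, $\ddt\|\sigma\|^2+\|\nabla\sigma\|^2\le c$. Young's inequality then gives
\begin{equation}\label{L1}
 \cL'+\frac12\|\nabla\mu\|^2\le c+|\Omega|\,m'(m+\mu_\Omega)=c+m'Z_+-m'Z_- .
\end{equation}
For each sign, at almost every time, either \eqref{drift} or Lemma~\ref{lem:ell} applies. Since
$|m'|\le G$, in both cases
\[
 \pm m'Z_\pm\le-\kappa_0Z_\pm+(G+\kappa_0)\big(c_1\|\nabla\mu\|+c_1\eps Z+c_\eps\big).
\]
We fix $\eps\le\eps_1$ with $4(G+\kappa_0)c_1\eps\le\kappa_0$ and insert these two inequalities
into \eqref{L1}. The result is
\begin{equation}\label{L2}
 \cL'+\frac14\|\nabla\mu\|^2+\frac{\kappa_0}2Z\le c .
\end{equation}

It remains to bound $\cL$ by the dissipation. Testing \eqref{w2} by $\fhi$ and using Ehrling's
lemma, we find
\[
 \|\nabla\fhi\|^2+(\beta(\fhi),\fhi)\le\|\mu\|^2+(\lambda+1)\|\fhi\|^2
 \le\frac12\|\nabla\fhi\|^2+c\big(\|\nabla\mu\|^2+Z^2\big).
\]
Since $\psi(r)\le\psi(0)+r\beta(r)$, it follows that $\cL\le c(1+\|\nabla\mu\|^2+Z^2)$. Thus
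\eqref{L2} implies
\[
 \cL'+\kappa_1\sqrt{\cL}\le c_2
\]
for some $\kappa_1,c_2>0$. As long as $\kappa_1\sqrt\cL\ge2c_2$, we have
$(\sqrt\cL)'\le-\kappa_1/4$. Therefore
\[
 \cL(t)\le(2c_2/\kappa_1)^2\qquad\text{for }t\ge T_1+4\sqrt{\cL(T_1)}/\kappa_1 .
\]
The value $\cL(T_1)$ is controlled by \eqref{finite}, and $\|\fhi\|_V^2\le c\cL$ because $\psi\ge0$.
Together with \eqref{arange}, this proves \eqref{diss} under \eqref{H1}.

\medskip\noindent{\bf The case \eqref{H2}.}
We first estimate $u$ independently of $m$, and only then study $m$. This order of argument
is familiar from scalar Cahn-Hilliard equations with sources; see \cite{CFM,CMZ}. The next lemma
does not assume \eqref{crit}.

\begin{lemma}\label{lem:hom}
Assume \eqref{H2} and $b>0$. There are $M,c_3,\omega>0$ such that, for every weak solution and a
suitable $T_1$,
\begin{equation}\label{ubound}
 \|u(t)\|_*+\|\sigma(t)\|\le c_3\qquad\text{for }t\ge T_1 .
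\end{equation}
Moreover, if $\pm m\ge M$ on an interval $[t_1,t_2]\subset[T_1,\infty)$, then for $t\in[t_1,t_2]$
\begin{equation}\label{decay}
 \|u(t)\|_*+\|\sigma(t)-s_\pm\|+\int_t^{t_2}|m'-v_\pm|\le c_3e^{-\omega(t-t_1)} .
\end{equation}
\end{lemma}

\begin{proof}
Given $K>0$, choose $r_K$ such that $\psi''\ge K+1$ almost everywhere outside $[-r_K,r_K]$.
For $r,s\in\RR$, let $l\le2r_K$ be the length of the part of $[-r_K,r_K]$ lying between $r$ and
$s$. Since $\psi''\ge-\lambda$,
\[
 (\psi'(r)-\psi'(s))(r-s)\ge(K+1)(r-s)^2-(K+1+\lambda)\,l\,|r-s| .
\]
If $|s|\ge M_K:=r_K+2r_K(K+1+\lambda)$, then either $l=0$ or $|r-s|\ge(K+1+\lambda)l$. Hence
\begin{equation}\label{mono}
 (\psi'(\fhi)-\psi'(m),u)\ge
 \begin{cases}K\|u\|^2-c_K&\text{always},\\ K\|u\|^2&\text{if }|m|\ge M_K.\end{cases}
\end{equation}
The right-hand side of \eqref{e:us} is at most $\frac12\delta b\|\sigma\|^2+c\|u\|^2+c$, with $c$
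independent of $K$. For large $K$, the first line of \eqref{mono} therefore gives
\[
 \ddt\big(\|u\|_*^2+\delta\|\sigma\|^2\big)+\kappa\big(\|u\|_*^2+\delta\|\sigma\|^2\big)\le c ,
\]
and \eqref{ubound} follows.

Now let $\pm m\ge M:=\max\{M_K,r_0\}$ on $[t_1,t_2]$, with $K$ to be chosen again. Put
$\tau=\sigma-s_\pm$. Since $h(m)=h_\pm$, we have $|h(\fhi)-h_\pm|\le c|u|$. By \eqref{pm},
\begin{gather*}
 g-v_\pm=P\tau h(\fhi)+(Ps_\pm-A)(h(\fhi)-h_\pm),\\
 \tau_t+R\tau+(B+Ch(\fhi))\tau=\eta Ru-Cs_\pm(h(\fhi)-h_\pm).
\end{gather*}
In particular $\|g-v_\pm\|\le c(\|u\|+\|\tau\|)$. In \eqref{e:u} we may replace $\sigma$ by $\tau$
and $g$ by $g-v_\pm$, because $u$ and $\cN u$ have zero mean. We add the equation for $\tau$
tested by $\delta\tau$, and use the second line of \eqref{mono}. For
$Y=\|u\|_*^2+\delta\|\tau\|^2$ this gives
\[
 \frac12Y'+K\|u\|^2+\delta b\|\tau\|^2\le c\|u\|\big(\|u\|+\|\tau\|\big),
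\]
with $c$ independent of $K$. Fix $K$ so large that $Y'+\kappa(\|u\|^2+\|\tau\|^2)\le0$. Both $Y$ and
$|m'-v_\pm|^2$ are at most $c(\|u\|^2+\|\tau\|^2)$, so
\[
 Y'+2\omega Y+\kappa|m'-v_\pm|^2\le0
\]
for some $\omega>0$. By \eqref{ubound}, $Y(t_1)\le c$. Hence, for $t\in[t_1,t_2]$,
\[
 e^{2\omega(t-t_1)}Y(t)\le c,\qquad
 \int_{t_1}^{t_2}e^{2\omega(s-t_1)}|m'(s)-v_\pm|^2\,\mathrm ds\le c .
\]
The Cauchy-Schwarz inequality gives \eqref{decay}, after enlarging $c_3$.
\end{proof}

Fix a sign with $\pm v_\pm<0$. Suppose that $\pm m(t)>M$ at a time $t\ge T_1$, and let $t_1\ge T_1$
be minimal with $\pm m\ge M$ on $[t_1,t]$. Then $t_1=T_1$ or $\pm m(t_1)=M$. By \eqref{decay},
\begin{equation}\label{mbound}
 \pm m(t)\le c_3+\max\big\{M,\ |m(T_1)|-|v_\pm|(t-T_1)\big\}.
\end{equation}
This is trivially true when $\pm m(t)\le M$, so it holds for all $t\ge T_1$. Under \eqref{crit} it
applies to both signs. Together with \eqref{ubound} and \eqref{finite}, it proves \eqref{diss}
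under \eqref{H2}.\qed

\subsection{Proof of Theorem~\ref{teo:attr}: Attractors}

If (i) fails, the second part of Theorem~\ref{teo:diss} shows that no bounded set is attracting.
So each of (ii) and (iii) implies (i).

For the converse we use the theorem of Efendiev, Miranville and Zelik \cite{EMZ}, in the following
form (see also \cite{MZ}). Let $\cH_1$ be a Banach space compactly embedded in $\cH$, and let $S(t)$
be a semigroup on a compact set $\cB\subset\cH$. Suppose that $(t,U)\mapsto S(t)U$ is Lipschitz
continuous on $[0,1]\times\cB$ in the metric of $\cH$, and that
\begin{equation}\label{squeeze}
 \|S(1)U_1-S(1)U_2\|_{\cH_1}\le c\|U_1-U_2\|_\cH\qquad\text{for all }U_1,U_2\in\cB .
\end{equation}
Then there is a compact, positively invariant set $\cM\subset\cB$ that has finite fractal dimension
and attracts $\cB$ exponentially, both in the metric of $\cH$.

Assume (i). Let $\cB_0$ be the closed ball of radius $C_0$ in $\cW$, which is compact in $\cH$.
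By \eqref{diss} there is $T_*$ with $S(t)\cB_0\subset\cB_0$ for $t\ge T_*$. Let $\cB\subset\cB_0$ be
the closure in $\cH$ of $\bigcup_{t\ge T_*+1}S(t)\cB_0$. This set absorbs the bounded subsets of
$\cX$, and it is positively invariant by \eqref{lip}. The required Lipschitz continuity follows
from \eqref{lip} and from the bound on $U_t$ in \eqref{smooth}.

We check \eqref{squeeze} with $\cH_1=H\times V$. Solutions in $\cB$ are uniformly bounded in
$L^\infty(\Omega)^2$. For two of them we thus have
\[
 \|\psi'(\fhi_1)-\psi'(\fhi_2)\|+\|\bar g\|+\|\bar f\|\le c(\|\bar\fhi\|+\|\bar\sigma\|).
\]
Testing the difference of \eqref{w1} by $\bar\fhi$, and that of \eqref{w3} by $R\bar\sigma$, we obtain
\[
 \ddt\|\bar\fhi\|^2+\|R\bar\fhi\|^2\le c\big(\|\bar\fhi\|^2+\|\bar\sigma\|^2\big),\qquad
 \ddt\|\nabla\bar\sigma\|^2\le\eta^2\|R\bar\fhi\|^2+\|\bar f\|^2 .
\]
Hence $\ddt(\|\bar\fhi\|^2+\delta\|\nabla\bar\sigma\|^2)\le c(\|\bar\fhi\|^2+\|\bar\sigma\|^2)$. We
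multiply by $t$, integrate over $(0,1)$ and use \eqref{lip}. This proves \eqref{squeeze}, and so
$\cM$ exists.

Since $S(t)$ acts continuously on the compact set $\cB$, the set $\cA=\bigcap_{t\ge0}S(t)\cB$ is
compact and invariant, and it attracts $\cB$ in $\cH$. Invariance forces $\cA\subset\cM$. Finally,
the inequalities
\[
 \|v\|^2\le\|v\|_{V'}\|v\|_V,\qquad \|v\|_V+\|v\|_\infty\le c\|v\|^{1/4}\|v\|_W^{3/4}
\]
show that $\|U_1-U_2\|_\cY\le c\|U_1-U_2\|_\cH^{1/8}$ on $\cB_0$. So compactness, finite dimension,
attraction and exponential attraction all pass from $\cH$ to $\cY$.\qed

\subsection{Proof of Theorem~\ref{teo:ex}: Unbounded families of equilibria}

Let $\Omega=\{|x|<\rho\}$. We regard radial functions as functions of $y=|x|/\rho\in[0,1]$, so that
$\rho^2\Delta v=\cD v:=v''+2v'/y$. We look for a potential of the form
\begin{equation}\label{psip}
 \psi_p(r)=\frac1{\rho^2}\Big(\frac{r^2}2+\int_0^rp\Big).
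\end{equation}
The idea is to prescribe a large radial profile, and to define $p$ on a new interval of negative
values so that this profile solves \eqref{CH2}.

\medskip\noindent{\bf A reference profile.}
The function $E(y)=y^{-1}\sinh y$ satisfies $\cD E=E$, $E(0)=1$ and $E'>0$ on $(0,1]$. Take
$\gamma$ from \eqref{gamma}; it does not depend on $\rho$. Fix $0<y_1<\dots<y_5<1$ with
$y_1^3<\gamma$ and $1-y_2^3<\gamma$. Choose $F\in C^4([0,1])$ such that
\begin{gather*}
 F=E+k\big((y-y_4)^+\big)^5\ \text{ on }[0,y_5],\quad\text{with $k>0$ so large that }F(y_5)\ge2,\\
 F'>0\ \text{ on }(0,1),\qquad F'(1)=0,\quad F''(1)=-1,\quad F'''(1)=2 .
\end{gather*}
The function $j=F-\cD F$ is of class $C^2$. It vanishes on $[0,y_4]$, is nonpositive on $[0,y_5]$,
and satisfies $j'(1)=0$. Hence there is $L_1>0$, independent of $\rho$, such that
\begin{equation}\label{x:j}
 F'\ge\kappa(1-y)\quad\text{and}\quad|j'|\le L_1F'\qquad\text{on }[y_2,1].
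\end{equation}
We claim that, for all $y\in[0,1]$,
\begin{equation}\label{x:I}
 I(y):=-\int_0^yjF'=\frac12F'(y)^2+2\int_0^y\frac{F'(t)^2}t\,\mathrm dt-\frac12\big(F(y)^2-1\big)\ge0 .
\end{equation}
For $y\le y_5$ this follows from $j\le0$. For $y\ge y_5$, the Cauchy-Schwarz inequality gives
$(F(y)-1)^2\le\frac12\int_0^yF'(t)^2t^{-1}\mathrm dt$. Thus $I\ge4(F-1)^2-\frac12(F^2-1)$, which is
positive because $F\ge2$ there.

\medskip\noindent{\bf Balancing the source.}
Let $p$ be Lipschitz continuous, with $\supp p\subset(-r_*,0)$ for some $r_*\ge r_0$, and suppose
that $\psi_p(r)\ge r^2/(4\rho^2)$. Let $\Lambda$ be a large parameter. The constants $c,\kappa$ may
now depend on $p$, $r_*$ and $\rho$, but not on $\Lambda$.

Given $\alpha\in J_0:=[E(y_1),E(y_2)]$ and a radial $w\in C(\overline\Omega)$, define successively
$\phi$, $\sigma$, $g$, $\nu$ and $w^*$ by
\begin{gather*}
 \phi=\Lambda(\alpha-E)+w,\qquad R\sigma+(B+Ch(\phi))\sigma=B\sigma_s,\qquad g=(P\sigma-A)h(\phi),\\
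 \nu=\rho^2\cN(g-g_\Omega),\qquad \rho^2Rw^*+w^*=\nu-p(\phi).
\end{gather*}
Let $\alpha^*$ be the point of $J_0$ nearest to $\alpha+g_\Omega$. The maximum principle gives
$0\le\sigma\le s_-$. So \eqref{arange} holds, $|g|\le G$, and \eqref{drift} applies to $\phi$. The map
$(\alpha,w)\mapsto(\alpha^*,w^*)$ is continuous, and $w^*$ is radial with $\|w^*\|_W\le c$. Since $W$
embeds compactly in $C(\overline\Omega)$, Schauder's theorem gives a fixed point $(\alpha,w)$, and
$\|w\|_\infty\le c$.

For large $\Lambda$, the number $\alpha$ is interior to $J_0$. Indeed, if $\alpha=E(y_1)$, the set
$\{\phi>-r_0\}$ has relative measure at most $y_1^3+o(1)<\gamma$. Then $g_\Omega>0$ by
\eqref{drift}, and $\alpha^*>\alpha$. If $\alpha=E(y_2)$, the set $\{\phi<r_0\}$ has relative measure
at most $1-y_2^3+o(1)<\gamma$. Then $g_\Omega<0$ and $\alpha^*<\alpha$. At an interior fixed point we
must have $g_\Omega=0$.

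The radial equations show that $\nu$ and $w$ are bounded in $C^2([y_2,1])$, and $\nu'(1)=0$. On
$[y_3,1]$ we have $\phi\le-\kappa\Lambda<-r_*$, so $p(\phi)=0$ there. Hence $w$ is bounded in
$C^3([y_3,1])$.

\medskip\noindent{\bf Modifying the potential.}
The function $\phi$ violates the Neumann condition. To correct this, take a smooth
$\zeta:[0,1]\to[0,1]$ equal to $1$ on $[0,y_3]$ and to $0$ on $[y_4,1]$, and set
\[
 \fhi=\Lambda(\alpha-F)+\zeta w,\qquad\mu=\rho^{-2}(\Lambda\alpha+\nu).
\]
Then $\fhi\in W$, $\fhi=\phi$ on $[0,y_3]$, and $\fhi\le-\kappa\Lambda$ on $[y_3,1]$. Thus
$h(\fhi)=h(\phi)$ everywhere, and $(\fhi,\mu,\sigma)$ solves the stationary forms of \eqref{w1} and
\eqref{w3}. For large $\Lambda$ we also have
\begin{equation}\label{x:mon}
 \fhi'\le-\tfrac12\Lambda F'\ \text{ on }[y_2,1],\qquad \fhi\ge\fhi(y_3)\ \text{ on }[0,y_3].
\end{equation}
The first inequality holds because $(\zeta w)'$ is bounded and vanishes on $[y_4,1]$. The second
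follows from the first on $[y_2,y_3]$, and from $E(y_2)<E(y_3)$ on $[0,y_2]$.

Since $\fhi$ is strictly decreasing on $[y_3,1]$, we can define $q$ on $[\fhi(1),\fhi(y_3)]$ by
\begin{equation}\label{x:q}
 q(\fhi(y))=\rho^2\mu+\cD\fhi-\fhi=\Lambda j+\xi,\qquad \xi:=\nu+\cD(\zeta w)-\zeta w .
\end{equation}
The equation for $w$ gives $\xi(y_3)=0$, so $q(\fhi(y_3))=0$. The function $\xi$ is bounded in
$C^1([y_3,1])$. On $[y_4,1]$ it equals $\nu$, so that $|\xi'|\le c(1-y)$ there. By \eqref{x:j},
$|\xi'|\le cF'$ on $[y_3,1]$. Hence, by \eqref{x:j} and \eqref{x:mon},
\[
 |q'|\le\frac{\Lambda L_1+c}{\Lambda/2}\le3L_1
\]
for large $\Lambda$, and in particular $|q(\fhi(1))|\le3L_1|\fhi(1)|$.

Extend $q$ by $0$ to the right of $\fhi(y_3)$. To the left of $\fhi(1)$, let it return linearly to
$0$ with a slope of modulus $L_2:=\max\{3L_1,36L_1^2\}$, and let it vanish afterwards. Then $q$ is
$L_2$-Lipschitz, it has compact support in $(-\infty,-r_*)$, and
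\begin{equation}\label{x:tail}
 \int_{-\infty}^{\fhi(1)}|q|=\frac{q(\fhi(1))^2}{2L_2}\le\frac{\fhi(1)^2}8 .
\end{equation}
The equation $-\cD\fhi+\fhi+p(\fhi)+q(\fhi)=\rho^2\mu$ holds on $[y_3,1]$ by \eqref{x:q}. It holds
on $[0,y_3]$ by the equation for $w$, since $q(\fhi)=0$ there by \eqref{x:mon}. Thus $(\fhi,\sigma)$
is a stationary solution for the potential $\psi_{p+q}$, and $\|\fhi\|_1\ge\kappa\Lambda$.

We check the lower bound for $\psi_{p+q}$. For $r\ge\fhi(y_3)$ the potential has not changed. For
$y\in[y_3,1]$, inequality \eqref{x:I} gives
\[
 \int_0^{\fhi(y)}q=\int_{y_3}^y(\Lambda j+\xi)\big(-\Lambda F'+(\zeta w)'\big)
  \ge\Lambda^2I(y)-c\Lambda\ge-c\Lambda .
\]
Together with \eqref{x:tail}, this shows that for all $r\le\fhi(y_3)\le-\kappa\Lambda$,
\[
 \rho^2\psi_{p+q}(r)\ge\frac{r^2}2-c\Lambda-\frac{r^2}8\ge\frac{r^2}4 ,
\]
provided that $\Lambda$ is large.

\medskip\noindent{\bf Iteration.}
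Start from $p=0$. At step $n$, apply the construction to $p=q_1+\dots+q_{n-1}$, with $r_*\ge n$
larger than $\|\fhi_i\|_\infty$ for all $i<n$. Choose $\Lambda$ so large that the new equilibrium
satisfies $\|\fhi_n\|_1\ge n$, and call the new correction $q_n$. The functions $q_n$ are supported
in disjoint intervals tending to $-\infty$, so their sum is $L_2$-Lipschitz. No step changes
$\psi'$ on the range of an earlier equilibrium. The potential \eqref{psip} with $p=\sum_nq_n$
therefore has all the required properties, with $L=1+L_2$.\qed

\subsection{Spatially homogeneous solutions and proof of Theorem~\ref{teo:esc}}\label{sub:hom}

{\bf Necessity of \eqref{crit}.}
We use homogeneous solutions, as in \cite[Subsection~3.4]{MRS}. The range \eqref{gap} is decided
by those with $\fhi$ very negative. Let $\Sigma$ solve $\Sigma'=B\sigma_s-b\Sigma$ with
$\Sigma(0)=\sigma_s$, and set
\[
 X(t)=X_0+\hu\int_0^t(A-P\Sigma).
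\]
As long as $X\le-r_0$, the pair $(X,\Sigma)$ solves \eqref{CH1}-\eqref{nutr}, whatever $\psi$,
$\chi$ and $\eta$ are. Suppose that \eqref{crit} fails. Then one of three cases occurs:
\begin{itemize}
\item $\hu=0$, and $X$ is constant;
\item $b\le0$, and $\Sigma(t)\to+\infty$;
\item $b>0$ and $Ps_-\ge A$, and $\Sigma(t)\to s_-$ exponentially fast.
\end{itemize}
In each case $X(t)\le X_0+c$ for all $t\ge0$, with $c$ independent of $X_0$. For
$X_0\le-r_0-c-n$ we obtain a global solution with $X\le-n$ at all times. This completes the proof
of Theorem~\ref{teo:diss}.

\medskip\noindent{\bf Proof of Theorem~\ref{teo:esc}.}
Take $M,c_3,\omega$ and $T_1$ from Lemma~\ref{lem:hom}. Suppose first that
$\pm m(t_1)>M+c_3$ for some $t_1\ge T_1$ and for a sign with $\pm v_\pm\ge0$. As long as
$\pm m\ge M$, estimate \eqref{decay} gives $\pm m(t)\ge\pm m(t_1)-c_3>M$. By continuity, this
remains true for all $t\ge t_1$. Letting $t_2\to\infty$ in \eqref{decay}, we see that
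$m(t)-v_\pm t$ has a limit $\ell$ and that (b) holds.

Otherwise, $\pm m\le M+c_3$ on $[T_1,\infty)$ for each sign with $\pm v_\pm\ge0$. By
\eqref{mbound}, the same bound holds at large times for each sign with $\pm v_\pm<0$. Then (a)
follows from \eqref{ubound} and \eqref{smooth}.

If $v_+\le0\le v_-$, alternative (b) can only occur with $v_\pm=0$. Every trajectory is then bounded
in $\cH$, hence in $\cX$ by \eqref{finite} and \eqref{smooth}. If instead $\pm v_\pm>0$ for some
sign, then $(\pm r_0+v_\pm t,\,s_\pm)$ is an unbounded solution.\qed

\end{document}
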